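\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Unbounded exponents]{Differentiability for the normalized
$p(x)$-Laplace equation with unbounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study viscosity solutions of $-\Delta^N_{p(x)}u=0$ for an arbitrary
exponent $2\le p(x)\le\infty$. In the plane they are $C^1$, with a
logarithmic modulus of continuity for the gradient that does not depend
on $p$. In every higher dimension they can fail to be differentiable,
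even if $1/p$ is continuous and arbitrarily small. In all dimensions they
satisfy a Lipschitz estimate independent of $p$, their blow-ups are
linear, and they are differentiable if $1/p$ is H\"older continuous.
\end{abstract}

\maketitle

\section{Introduction}

We consider the \emph{normalized $p(x)$-Laplace equation} in the form
\begin{equation}\label{eq}
-\frac1{p(x)}\Delta u-\Big(1-\frac2{p(x)}\Big)
\frac{\langle D^2u\,Du,Du\rangle}{|Du|^2}=0\quad\text{in }B_1\subset\R^N,
\end{equation}
where $p:B_1\to[2,\infty]$ and $N\ge2$. Where $p$ is finite, this is
$-\Delta^N_{p(x)}u=0$ divided by $p(x)$. Where $p=\infty$, it is the
infinity Laplace equation. Our main result is that solutions need not be
differentiable when $N\ge3$, although in the plane they are always $C^1$.

The equation arises from tug-of-war games in which the amount of noise
depends on the position \cite{AHP,LP,ALPR}. The noise is measured by
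$1/p(x)$, so an unbounded exponent means that it may die out.

Gradient regularity is known at both ends of this range. Siltakoski
\cite{Si} proved $C^{1,\alpha}$-regularity for Lipschitz continuous $p$,
also with a continuous bounded right-hand side. His constants depend on
$\sup p$ and on the Lipschitz constant of $p$. For $p\equiv\infty$,
blow-ups are linear by Crandall, Evans and Gariepy \cite{CE,CEG}, and
solutions are everywhere differentiable by Evans and Smart \cite{ES}.
In the plane they are $C^1$ by Savin \cite{Sa}, $C^{1,\alpha}$ by Evans
and Savin \cite{EvSa} and $C^{1,1/3}$ by Xu \cite{Xu}. The recent
preprint \cite{OAI} gives $C^{1,\alpha}$-estimates in all dimensions, and
\cite{U} treats estimates that are uniform over constant exponents.

These results suggest that the upper bound on the exponent might be
unnecessary. For $N\ge3$ this is false.

\begin{thm}\label{main}
Let $N\ge3$ and $p_0<\infty$. There are an exponent
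$p:B_1\to[p_0,\infty]$ and a Lipschitz viscosity solution
$u\in W^{2,N}(B_1)$ of \eqref{eq} such that
\begin{enumerate}
\item $1/p$ is continuous and vanishes only at the origin,
\item $p$ and $u$ are smooth in $B_1\setminus\{0\}$, and $|Du(x)|\to1$
as $x\to0$,
\item $u$ is not differentiable at the origin.
\end{enumerate}
Near the origin,
$c(\log\log\frac1{|x|})^{1/3}\le p(x)\le C(\log\frac1{|x|})^3$.
Moreover, for some other exponent $p:B_1\to[2,\infty]$, not required to
be continuous, there is a viscosity solution that is not $C^1$ in any
open set.
\end{thm}

Thus the theorem of Evans and Smart, and with it the
$C^{1,\alpha}$-theorem, fails after adding a term
$\varepsilon(x)\Delta u$ to the normalized infinity Laplacian, where
$\varepsilon\ge0$ is continuous and as small as we like. The restriction
$N\ge3$ is sharp in a strong sense.

\begin{thm}\label{plane}
Let $N=2$, let $p:B_1\to[2,\infty]$ be any function and let $u$ be a
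bounded viscosity solution of \eqref{eq}. Then $u\in C^1(B_1)$ and
\[
|Du(x)-Du(y)|\le C\,\osc_{B_1}u\,\Big(\log\frac2{|x-y|}\Big)^{-1/15}
\quad\text{for }x,y\in B_{1/2},
\]
where $C$ is an absolute constant. The gradient need not be H\"older
continuous, even if $1/p$ is continuous.
\end{thm}

In higher dimensions, a slow rotation of the gradient is the only way
in which differentiability can fail.

\begin{thm}\label{blow}
Let $N\ge2$, let $p:B_1\to[2,\infty]$ be any function and let $u$ be a
bounded viscosity solution of \eqref{eq}. Then
$\Lip(u,B_{1/2})\le C(N)\osc_{B_1}u$. For each $x_0\in B_1$, every
locally uniform limit of $(u(x_0+r_jx)-u(x_0))/r_j$ with $r_j\to0$ is
linear, and all such limits have gradients of the same length.
\end{thm}

The rotation is excluded by a modest modulus of continuity for $1/p$.
Recall that for each constant $q\in[2,\infty]$ there are
$\alpha_q\in(0,1)$ and $C_q$, depending on $N$ and $q$, such that bounded
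$q$-harmonic functions in $B_1$ satisfy
\begin{equation}\label{known}
\|Dh\|_{C^{\alpha_q}(B_{1/2})}\le C_q\osc_{B_1}h .
\end{equation}
For finite $q$ this is classical, see for example \cite{DiB}. For
$q=\infty$ it is proved in \cite{EvSa,OAI}.

\begin{thm}\label{holder}
Let $u$ be a bounded viscosity solution of \eqref{eq}, $x_0\in B_{1/2}$
and $q=p(x_0)$. If
\[
\Big|\frac1{p(x)}-\frac1q\Big|\le K\Big(\log\frac2{|x-x_0|}\Big)^{-M}
\quad\text{with }M>8/\alpha_q,
\]
then $u$ is differentiable at $x_0$. If
$|1/p(x)-1/q|\le K|x-x_0|^\theta$ with $0<\theta\le1$, then
\[
|u(x)-u(x_0)-Du(x_0)\cdot(x-x_0)|
\le C\osc_{B_1}u\,|x-x_0|^{1+\alpha_q\theta/9},
\]
where $C$ depends only on $N$, $K$, $\theta$, $\alpha_q$ and $C_q$.
\end{thm}

Any version of \eqref{known} that is uniform in $q$ therefore yields, for
H\"older continuous $1/p$, a $C^{1,\beta}$-estimate independent of
$\sup p$. We do not use such uniformity, and \eqref{known} is needed only
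for Theorem \ref{holder}.

The proofs start from the observation that a smooth function with
nonvanishing gradient solves \eqref{eq} for some exponent exactly when
\begin{equation}\label{sign}
\Delta u\,\Delta_\infty u\le0,\qquad
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle .
\end{equation}
For Theorem \ref{main} we construct a function with
$\Delta u<0<\Delta_\infty u$ whose gradient turns through an infinite
angle. A rounded concave cone of slope $\kappa$ around a flow line creates
enough superharmonicity to turn the gradient by almost $\kappa$ per dyadic
scale. Keeping $\Delta_\infty u$ positive costs a change in $|Du|$ of
roughly $\kappa^2$ per scale. We choose slopes that are square summable
but not summable. The cone has a large Laplacian away from its axis only
if its cross-section has dimension at least two, which is why $N\ge3$.
The $\log\log$ rotation itself is familiar from the example of Preiss
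recalled in \cite{CE}, which shows that a Lipschitz function with linear
blow-ups need not be differentiable. The difficulty here is to make it
compatible with \eqref{sign}.

Theorem \ref{blow} cannot be proved by comparison with cones, since
cones are not solutions. We use instead the two-point method of Ishii and
Lions \cite{IL} with a Hopf-type barrier. Theorem \ref{plane} starts from
the planar determinant identity that Koch, Zhang and Zhou \cite{KZZ} used
for infinity harmonic functions. We combine it with the area formula to
show that the level curves of the direction of $Du$ are almost straight.

We treat only the homogeneous equation with $p\ge2$. The exponent $1/15$
is not claimed to be optimal. We also do not determine the exact modulus
of $1/p$ at which differentiability is lost. It lies between those in
Theorems \ref{main} and \ref{holder}.

Section 2 contains the definitions and two general lemmas. Blow-ups are
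studied in Section 3 and the planar estimate is proved in Section 4. The
examples are in Section 5. The Appendix contains the Lipschitz estimate
and a stability estimate that implies Theorem \ref{holder}.

\section{Preliminaries}

\subsection{Notation}
We write $X[\xi]:=\langle X\xi,\xi\rangle$ for a symmetric matrix $X$, and
\[
L_q(\nu,X):=\tfrac1q\tr X+\big(1-\tfrac2q\big)X[\nu],\qquad q\in[2,\infty].
\]
The Lipschitz constant of $u$ on $E$ is $\Lip(u,E)$, and
$\Lambda_u(x):=\lim_{r\to0}\Lip(u,B_r(x))$. Unless stated otherwise,
the constants $c,C>0$ depend only on $N$.

\subsection{Viscosity solutions}
We use the definition of \cite{Si}.

\begin{defn}
A function $u\in C(\Omega)$ is a \emph{viscosity subsolution} of
\eqref{eq} if $L_{p(x)}(\nu,D^2\varphi(x))\ge0$ whenever $\varphi\in C^2$
and $u-\varphi$ has a local maximum at $x$. Here
$\nu=D\varphi(x)/|D\varphi(x)|$ if $D\varphi(x)\ne0$. Otherwise the
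inequality is required for some $\nu\in\overline B_1$. We call $u$ a
\emph{viscosity solution} if $u$ and $-u$ are subsolutions.
\end{defn}

Let $\cS(\Omega)$ be the set of $u\in C(\Omega)$ that satisfy
\begin{equation}\label{class}
\max(\Delta u,\Delta_\infty u)\ge0\ge\min(\Delta u,\Delta_\infty u)
\end{equation}
in the viscosity sense. Every viscosity solution of \eqref{eq} belongs to
$\cS$, whatever the exponent is. The operators in \eqref{class} are
continuous and degenerate elliptic, so $\cS$ is closed under locally
uniform limits. It is invariant under rigid motions and dilations, and
under $u\mapsto au+b$ for $a,b\in\R$.

The first lemma uses the known device of solving a double obstacle
problem between a subsolution and a supersolution.

\begin{lem}\label{approx}
Let $u\in\cS(B_R)$ and $R'<R$. Then $u$ is a uniform limit in $B_{R'}$ of
functions $v\in\cS(B_{R'})$ such that $v\in W^{2,s}(B_{R'})$ for all
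$s<\infty$ and
\begin{equation}\label{strict}
|\Delta v|\le K,\qquad
\Delta v\,\Delta_\infty v\le-k|Dv|^4|\Delta v|\quad\text{a.e.}
\end{equation}
The constants $K,k>0$ depend on $v$.
\end{lem}

\begin{proof}
Fix a ball $B$ with $B_{R'}\Subset B\Subset B_R$, and $\delta>0$. Let
$u^\varepsilon$ and $u_\varepsilon$ be the sup- and inf-convolutions of
$u$, formed in a slightly larger ball. Put $g(t)=t+\mu\exp t$ and
\[
\psi_1:=g(u^\varepsilon)-\delta,\qquad\psi_2:=-g(-u_\varepsilon)+\delta .
\]
For small $\varepsilon,\mu>0$ we have
$u-2\delta<\psi_1<u<\psi_2<u+2\delta$ in $\overline B$. The functions
$\psi_1$ and $-\psi_2$ are semiconvex, so $\Delta\psi_1\ge-K$ and
$\Delta\psi_2\le K$ in distributions for some $K$. Since $u^\varepsilon$
satisfies the first inequality in \eqref{class} and $g''>0$, the chain
rule gives $k>0$ such that at almost every point
\begin{equation}\label{alt}
\Delta\psi_1\ge0\quad\text{or}\quad\Delta_\infty\psi_1\ge k|D\psi_1|^4 .
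\end{equation}
The same holds for $-\psi_2$.

Let $\beta(t)=\min(t^+,1)$. By the Schauder fixed point theorem there is
$v_j$ with $v_j=u$ on $\partial B$ and
\[
\Delta v_j=K\beta(j(v_j-\psi_2))-K\beta(j(\psi_1-v_j))\quad\text{in }B .
\]
The function $\psi_1-v_j$ is subharmonic where it exceeds $1/j$, so it
never does. Likewise $v_j\le\psi_2+1/j$. A subsequence converges locally
uniformly to $v\in W^{2,s}_{\rm loc}(B)$ with $\psi_1\le v\le\psi_2$ and
$|\Delta v|\le K$. Moreover, $\Delta v\ge0$ in $\{v>\psi_1\}$ and
$\Delta v\le0$ in $\{v<\psi_2\}$.

At almost every point where $\Delta v<0$ we thus have $v=\psi_1$,
$Dv=D\psi_1$ and $D^2v\ge D^2\psi_1$. Then \eqref{alt} gives
$\Delta_\infty v\ge k|Dv|^4$. The case $\Delta v>0$ is symmetric, and
\eqref{strict} follows. Finally, $v\in\cS$ by Bony's maximum principle
\cite{Li}.
\end{proof}

\begin{lem}\label{two}
Let $u\in\cS$ and $\Phi\in C^2$. Suppose that $u(x)-u(y)-\Phi(x,y)$ has
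an interior local maximum. Let $\nu,e_2,\dots,e_N$ be an orthonormal
basis. Then at the maximum point at least one of
\begin{equation}\label{three}
\Phi_{xx}[\Phi_x],\qquad\Phi_{yy}[\Phi_y],\qquad
D^2\Phi[(\nu,-\nu)]+\sum_{i=2}^ND^2\Phi[(e_i,e_i)]
\end{equation}
is nonnegative.
\end{lem}

\begin{proof}
By the Theorem of sums \cite[Theorem 3.2]{CIL}, for each $\gamma>0$ there
are $(\Phi_x,X)\in\overline J^{2,+}u(x)$ and
$(-\Phi_y,Y)\in\overline J^{2,-}u(y)$ with
$\operatorname{diag}(X,-Y)\le D^2\Phi+\gamma(D^2\Phi)^2$. If all three
numbers are negative and $\gamma$ is small, then $X[\Phi_x]<0$,
$Y[\Phi_y]>0$ and $\tr X<\tr Y$. By \eqref{class}, the first two
inequalities imply $\tr X\ge0\ge\tr Y$, a contradiction.
\end{proof}

\section{Blow-up limits}

The following rigidity statement replaces comparison with cones.

\begin{lem}\label{rigid}
Let $v\in\cS(\R^N)$ be $1$-Lipschitz. If $v(x)-v(y)=|x-y|$ for some
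$x\ne y$, then $v$ is affine.
\end{lem}

\begin{proof}
\textbf{Step 1: A ray of maximal slope.}
For $x\ne y$ write $d=|x-y|$, $\nu=(x-y)/d$, $s_+=x\cdot\nu$ and
$s_-=y\cdot\nu$. Let $\mathcal C$ be the set of pairs $x\ne y$ with
$v(x)-v(y)=d$, and put
\[
F(x,y):=-\exp(-s_+)-\exp(s_-)-d^{-1}-(|x|^2-s_+^2).
\]
The last bracket is the squared distance from the origin to the line
through $x$ and $y$. Hence $F_x\cdot\nu>0>F_y\cdot\nu$.

We claim that $F$ has no maximum on $\mathcal C$. Suppose that
$(x_0,y_0)$ is a maximum point, and set
\[
G:=\exp\big(\lambda(F-F(x_0,y_0)-|x-x_0|^4-|y-y_0|^4)\big)-1 .
\]
Fix $\lambda$ so large that $G_{xx}[\nu]$, $G_{yy}[\nu]$ and the third
expression in \eqref{three}, computed for $G$, are positive at
$(x_0,y_0)$.

Maximize $v(x)-v(y)-d+\eta G$ in a small compact neighborhood of
$(x_0,y_0)$. The maximum is nonnegative, and $G<0$ at all other points of
$\mathcal C$. Hence the maximum points converge to $(x_0,y_0)$ as
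$\eta\downarrow0$. For $\Phi=d-\eta G$ we have $\Phi_x=\nu+O(\eta)$ and
$d_{xx}\nu=0$, so
\[
\Phi_{xx}[\Phi_x]=-\eta\,G_{xx}[\nu]+O(\eta^2)<0 .
\]
Similarly $\Phi_{yy}[\Phi_y]<0$. The third expression in \eqref{three} is
also negative, because $d$ is affine in the directions occurring there.
This contradicts Lemma \ref{two}.

Along a maximizing sequence for $F$, the lines stay at bounded distance
from the origin, $d$ and $s_+$ are bounded below, and $s_-$ is bounded
above. Since no subsequence converges, $s_+\to\infty$ or $s_-\to-\infty$
along a subsequence. Replacing $v$ by $-v$ if needed, we obtain a point
$z$ and a unit vector $e$ such that $v(z+te)=v(z)+t$ for all $t\ge0$.
Letting $t\to\infty$ in $v(x)\ge v(z)+t-|x-z-te|$ gives
\[
v(x)\ge\ell(x):=v(z)+e\cdot(x-z)\quad\text{for all }x .
\]

\textbf{Step 2: The ray extends to a line.}
Let $\mathcal K=\{v=\ell\}$ and suppose that $w=z-te\notin\mathcal K$ for
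some $t>0$. Choose $r>0$ with $\overline B_r(w)\cap\mathcal K=\emptyset$.
Let $x_0$ minimize
\[
Q(x):=((x-w)\cdot e)^2+(t/r)^2|(x-w)^\perp|^2
\]
over $\mathcal K$, where $\perp$ denotes the component orthogonal to $e$.
Since $Q(x_0)\le Q(z)=t^2$, we have $|(x_0-w)^\perp|\le r$ and therefore
$\partial_eQ(x_0)\ne0$. For large $\lambda$, the function
$G=\exp(\lambda(Q(x_0)-Q-|x-x_0|^4))-1$ satisfies $\Delta G>0$ and
$D^2G[e]>0$ at $x_0$. As in Step 1, $v-\ell-\eta G$ has local minima
converging to $x_0$ as $\eta\downarrow0$. At these points both
$\Delta(\ell+\eta G)$ and $\Delta_\infty(\ell+\eta G)$ are positive,
contrary to \eqref{class}.

Thus $v(x)\le v(z)-t+|x-z+te|$ for all $t>0$. Letting $t\to\infty$ gives
$v\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow}]
We only use that $u\in\cS$. The Lipschitz estimate is Theorem \ref{lip}
in the Appendix. Let $v$ be a limit of
$u_j(x)=(u(x_0+r_jx)-u(x_0))/r_j$, and put $\Lambda=\Lambda_u(x_0)$. Then
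$v\in\cS(\R^N)$ is $\Lambda$-Lipschitz, so we may assume that $\Lambda>0$.

Let $\delta$ be as in Lemma \ref{chord}. Suppose that
$|v(x)-v(y)|<\Lambda\delta$ for all $x,y\in\overline B_3$ with
$|x-y|=\delta$. Then, for some $\eta>0$ and all large $j$, that lemma
applies to $u_j$ with $L=\Lip(u_j,B_3)\to\Lambda$. It gives
$\Lambda\le(1-\eta)\Lambda$, which is false. Hence Lemma \ref{rigid}
applies to $v/\Lambda$, and $v$ is linear with $|Dv|=\Lambda$.
\end{proof}

As a consequence, nothing is lost in passing to the class $\cS$.

\begin{prop}\label{converse}
Every $u\in\cS(B_1)$ is a viscosity solution of \eqref{eq} for some
function $p:B_1\to[2,\infty]$.
\end{prop}

\begin{proof}
Fix $x$. Since blow-ups are linear, all test functions touching $u$ at
$x$ have the same gradient. If it is zero, or if there are no test
functions, put $p(x)=\infty$.

Otherwise each test function allows a nonempty closed interval of values
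$1/p\in[0,1/2]$. Two intervals that come from the same side intersect,
since otherwise a convex combination of the two test functions would
violate \eqref{class}. Two intervals that come from opposite sides cover
$[0,1/2]$, because the Hessians are ordered, so they also intersect. Hence
all the intervals have a common point.
\end{proof}

\section{Gradient estimates in the plane}

In this section $N=2$. By Lemma \ref{approx}, Theorem \ref{lip} and the
Arzel\`a--Ascoli theorem, the estimate in Theorem \ref{plane} follows from
the next result after translation and scaling. The failure of H\"older
continuity is shown in Section \ref{planarexample}.

\begin{thm}
Let $v\in\cS(B_1)\cap W^{2,4}(B_1)$ satisfy \eqref{strict} and
$|Dv|\le1$. Then $Dv(B_r)$ has diameter at most $C(\log\frac1r)^{-1/15}$
for $0<r<1/2$. The constant does not depend on $K$ or $k$.
\end{thm}

\begin{proof}
Put $\gamma=(\log\frac1r)^{-1/15}$ and $\mu=\gamma^5$. We may assume that
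$\gamma$ is small and that $v$ is not affine.

\textbf{Step 1: The determinant.}
Write $\rho=|Dv|$ and $J=-\det D^2v$. Where $\rho>0$, write $Dv=\rho\nu$
with $\nu=(\cos\theta,\sin\theta)$. The Cayley--Hamilton theorem gives
$\rho^2J=|D^2v\,Dv|^2-\Delta v\,\Delta_\infty v$. Since $D^2v=0$ almost
everywhere in $\{\rho=0\}$, we obtain
\begin{equation}\label{J}
J\ge|D\rho|^2+k\rho^2|\Delta v|\quad\text{a.e.}
\end{equation}
Testing the identity
$2J=\partial_{11}(v_2^2)+\partial_{22}(v_1^2)-2\partial_{12}(v_1v_2)$ with
a cutoff function shows that $\int_{B_{1/2}}J\le C$.

We also have $|D^2v|^2=(\Delta v)^2+2J\le(2+K/(k\rho^2))J$. Thus, up to a
reflection, $Dv$ is locally quasiregular in $\{\rho>0\}$. It is not
constant on any component of this set, because such a component would be
closed in $B_1$. Hence $Dv$ is open and discrete in $\{\rho>0\}$ by
Reshetnyak's theorem \cite{Ri}.

\textbf{Step 2: An annulus of small energy.}
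The set $B_{1/2}\setminus B_r$ contains at least
$c\gamma^{-15}/\log(4/\mu)$ disjoint annuli of the form
$B_{2R}\setminus B_{\mu R/2}$. On one of them $\int J\le\gamma^{14}$. By
\eqref{J} and Fubini's theorem in polar coordinates, there are
$R_1\in(\mu R/2,\mu R)$ and $R_2\in(R,2R)$ such that
\[
\osc_{\partial B_{R_1}\cup\partial B_{R_2}}\rho
\le C\gamma^7\sqrt{\log(4/\mu)} .
\]
By openness, the maximum $\Lambda$ of $\rho$ in $\overline B_{R_2}$ is
attained on $\partial B_{R_2}$. If $\Lambda\le\gamma$, we are done.
Otherwise we rescale so that $R_2=1$, $\Lambda=1$ and $v(0)=0$. With
$A=\overline B_1\setminus B_{R_1}$ we then have
\begin{equation}\label{norm}
R_1\le\mu,\qquad\rho\le1\ \text{in }\overline B_1,\qquad
\rho\ge1-\mu\ \text{on }\partial B_{R_1},\qquad\int_AJ\le\gamma^{12}.
\end{equation}

\textbf{Step 3: Level curves of $\theta$ are almost straight.}
We claim that the directions $\nu(\partial B_{R_1})$ lie in an arc of
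length $C_1\gamma$, for a large absolute constant $C_1$. If not, they
cover a closed arc $I$ of this length.

Given $\theta\in I$, take a point of $\partial B_{R_1}$ where $Dv$ has
this direction. Starting there, lift the outward radial ray under $Dv$.
Maximal lifts exist for open discrete maps \cite[Chapter II.3]{Ri}. Along
the lift $\rho$ increases and stays at most $1$, so the lift approaches
$\partial B_1$. We obtain a compact connected set $\Gamma_\theta\subset A$
that meets both boundary circles, and on which $\theta$ is constant and
$\rho\ge1-\mu$.

Set $f_1=x\cdot\nu^\perp$ and $f_2=x\cdot Dv-v$. Up to multiples of
$D\theta$, their gradients are $\nu^\perp$ and $(x\cdot\nu)D\rho$. Since
$\rho\,D\theta\cdot\nu=D\rho\cdot\nu^\perp$, we get in
$A\cap\{\rho\ge1/2\}$
\[
|\det(D\theta,Df_1)|\le2|D\rho|,\qquad|\det(D\theta,Df_2)|\le2J .
\]
The area formula holds for $W^{1,4}$ maps of the plane \cite{MM}. By
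\eqref{J} and \eqref{norm}, the image of the compact set
$A\cap\{\rho\ge1/2,\ \theta\in I\}$ under $(\theta,f_i)$ has area at most
$C\gamma^6$. Its slice at $\theta$ contains the interval
$f_i(\Gamma_\theta)$. Hence both $f_1$ and $f_2$ oscillate by at most
$\mu$ on $\Gamma_\theta$, except for $\theta$ in a set of measure at most
$C\gamma^6/\mu=C\gamma$.

For large $C_1$ we can pick five nonexceptional angles at mutual distance
at least $\gamma$. Fix one, with direction $\nu$. On
$\Gamma_\theta\cap\partial B_{R_1}$ we have $|f_1|,|f_2|\le2\mu$. At a
point $y\in\Gamma_\theta\cap\partial B_1$ it follows that
$|y\cdot\nu^\perp|\le3\mu$ and $v(y)=y\cdot\nu+O(\mu)$. Therefore
\[
v(\nu)\ge1-C\mu\quad\text{or}\quad -v(-\nu)\ge1-C\mu .
\]

\textbf{Step 4: Proof of the claim.}
The same alternative holds for three of the five angles. Replacing $v$ by
$-v$ if needed, we get unit vectors $\nu_1,\nu_2,\nu_3$, in a short arc and
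at mutual angles at least $\gamma$, with $v(\nu_i)\ge1-C\mu$. Since $v$ is
$1$-Lipschitz,
\[
v(x)\ge1-C\mu-|x-\nu_i|\ge x\cdot\nu_i-\tfrac12|x|^2-C\mu .
\]
The triangle with vertices $\nu_i$ contains a disc $B_s(\xi)$ with
$s=c\gamma^2$ and $|\xi|\ge1/2$. On $\partial B_s$ we thus have
\[
v(x)-\xi\cdot x\ge\tfrac12s^2-C\gamma^5>0=v(0).
\]
So $v-\xi\cdot x-\varepsilon|x|^2$ has an interior minimum in $B_s$ for
small $\varepsilon>0$. This contradicts \eqref{class} and proves the
claim.

\textbf{Step 5: Conclusion.}
By the claim and \eqref{norm}, $Dv(\partial B_{R_1})$ lies in a closed
disc $D$ of radius $C\gamma$. The set $E=Dv(\overline B_{R_1})$ is compact
and connected. By openness, it has no boundary points in the connected
unbounded set $\R^2\setminus(D\cup\{0\})$, so it does not meet this set.
Hence $E\subset D$. Undoing the normalization completes the proof.
\end{proof}

\section{Proof of the main theorem}

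\subsection{A rotating gradient}
Let $N\ge3$. For large $t$ define
\[
L(t)=(\log t)^{1/3},\qquad\kappa(t)=\frac1{tL(t)^2},\qquad
Z(t)=\frac1{tL(t)^3},\qquad\phi(t)=\log\log t .
\]
Then
\begin{equation}\label{rel}
\phi'=Z=\kappa/L,\qquad -Z'=(1+o(1))L\kappa^2 .
\end{equation}
Let $e(t)=(\cos\phi,\sin\phi,0,\dots,0)$ and
$e^\perp(t)=(-\sin\phi,\cos\phi,0,\dots,0)$. Given a large $T$ and
$0<r=|x|<2$, set
\begin{gather*}
\tau=T-\log r,\qquad\hat\tau=\tau-\log\kappa(\tau),\qquad
Y=\big(x\cdot e^\perp(\hat\tau),x_3,\dots,x_N,\kappa(\tau)r\big),\\
\sigma=|Y|,\qquad\varsigma=T-\log\sigma .
\end{gather*}
Thus $\sigma$ is a smoothed distance to a slowly turning double spiral,
and $\kappa(\tau)r\le\sigma\le2r$. We define $u_T(0)=0$ and
\begin{equation}\label{uT}
u_T(x):=x\cdot e(\varsigma)-\kappa(\varsigma)\,\sigma+Z(\tau)\,r .
\end{equation}

\begin{lem}\label{est}
If $T$ is large, then $u=u_T$ satisfies the following in
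$\overline B_1\setminus\{0\}$, with $L$, $\kappa$ and $Z$ evaluated at
$\tau$:
\begin{gather}
|Du-e(\tau)|\le C\kappa\log\frac1\kappa,\qquad
|D^2u|\le\frac{C\kappa}\sigma,\qquad|D^2u\,Du|\le\frac{C\kappa}r,\label{size}\\
\Delta u\le-\frac\kappa{4\sigma},\qquad
\frac{L\kappa^2}{4r}\le\Delta_\infty u\le\frac{3Z}r .\label{signs}
\end{gather}
\end{lem}

\begin{proof}
Since $u_T(rx)/r=u_{T-\log r}(x)$, it suffices to work at points with
$|x|=1$ and to let $T\to\infty$. Put
$s=\hat\tau-\varsigma=\log(\sigma/\kappa)\in[0,\log(2/\kappa)]$. For $t$
between $\hat\tau$ and $\varsigma$ we have $\kappa(t)=(1+o(1))\kappa$ and
$Z(t)=(1+o(1))Z$. We repeatedly use
\begin{equation}\label{s}
\kappa^2(1+s)^2\le C\kappa\sigma .
\end{equation}
Denote the three terms of \eqref{uT} by $A$, $-F(\sigma)$ and $R$.

\textbf{Step 1: The function $\sigma$.}
Let $P$ be the map $h\mapsto(h\cdot e^\perp(\hat\tau),h_3,\dots,h_N,0)$,
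frozen at the point under consideration. Then $DY=P+O(\kappa)$,
$D^2Y=O(\kappa)$ and $Pe(\hat\tau)=0$. With $\hat Y=Y/\sigma$,
\begin{equation}\label{hess}
D\sigma=DY^{\mathsf T}\hat Y,\qquad
D^2\sigma=\frac1\sigma DY^{\mathsf T}(I-\hat Y\otimes\hat Y)DY+O(\kappa).
\end{equation}
Therefore $|D\sigma|\le C$ and $|D^2\sigma|\le C/\sigma$. Since $P$ is an
isometry on a subspace of dimension $N-1$,
\begin{equation}\label{lap}
\Delta\sigma\ge\frac{N-2-C\kappa}\sigma-C\kappa\ge\frac1{2\sigma}.
\end{equation}
This is the step that requires $N\ge3$.

\textbf{Step 2: The gradient.}
We have $|e(\varsigma)-e(\hat\tau)|\le CZs$, and so
$|x\cdot e^\perp(\varsigma)|\le\sigma+CZs\le C\sigma$. From $e'=Ze^\perp$,
$e''=Z'e^\perp-Z^2e$ and $Z\le\sigma$ we get
\begin{equation}\label{small}
|x\cdot e'(\varsigma)|+|x\cdot e''(\varsigma)|\le CZ\sigma .
\end{equation}
Moreover,
\[
F'=(\kappa-\kappa')(\varsigma)=(1+o(1))\kappa,\qquad
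F''=\frac{(\kappa''-\kappa')(\varsigma)}\sigma
=O\Big(\frac\kappa{T\sigma}\Big).
\]
Since $|D\varsigma|\le C/\sigma$, it follows that
\[
\xi:=Du=e(\varsigma)+O(\kappa)=e(\hat\tau)+O(\kappa(1+s)).
\]
This proves the first estimate in \eqref{size}. It also gives
$|DY\xi|\le C\kappa(1+s)$. By \eqref{s} and \eqref{hess},
\begin{equation}\label{flow}
|D\sigma\cdot\xi|^2\le C\kappa\sigma,\qquad|D^2\sigma\,\xi|\le C,\qquad
|D^2\sigma[\xi]|\le C\kappa .
\end{equation}
For $\varsigma=T-\log\sigma$ we deduce
\[
|D^2\varsigma|\le\frac C{\sigma^2},\qquad
|D^2\varsigma\,\xi|\le\frac C\sigma,\qquad
|D\varsigma\cdot\xi|^2+|D^2\varsigma[\xi]|\le\frac{C\kappa}\sigma\le C .
\]

\textbf{Step 3: The Hessian.}
With $e'$ and $e''$ evaluated at $\varsigma$,
\[
D^2A=e'\otimes D\varsigma+D\varsigma\otimes e'+(x\cdot e')D^2\varsigma
+(x\cdot e'')\,D\varsigma\otimes D\varsigma .
\]
Using \eqref{small} and $|\xi\cdot e'|\le CZ\kappa$, we obtain
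\[
|D^2A|\le CZ/\sigma,\qquad|D^2A\,\xi|\le CZ,\qquad|D^2A[\xi]|\le CZ\kappa .
\]
Next, $H:=D^2(F(\sigma))=F'D^2\sigma+F''D\sigma\otimes D\sigma$. By
\eqref{lap} and \eqref{flow},
\[
|H|\le\frac{C\kappa}\sigma,\qquad\tr H\ge\frac\kappa{3\sigma},\qquad
|H\xi|\le C\kappa,\qquad|H[\xi]|\le C\kappa^2 .
\]
Finally, the eigenvalues of $D^2R$ are $Z''-Z'$ and $Z-Z'$. By \eqref{rel}
they lie in $[\frac12L\kappa^2,2Z]$.

We add these estimates. Since $L\to\infty$, we have $Z=o(\kappa)$ and
$\kappa^2=o(L\kappa^2)$. Hence $-H$ dominates in $\Delta u$ and $D^2R$
dominates in $\Delta_\infty u$. This gives \eqref{signs} and the rest of
\eqref{size}.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Let $u=u_T$. By \eqref{size}, $u$ is Lipschitz and $|Du(x)|\to1$ as
$x\to0$. Define $p(0)=\infty$ and
\[
p(x):=2-\frac{|Du|^2\Delta u}{\Delta_\infty u}\quad\text{for }x\ne0 .
\]
Then $p$ is smooth and \eqref{eq} holds classically in
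$B_1\setminus\{0\}$. Lemma \ref{est} and $\kappa r\le\sigma\le2r$ give
\[
cL(\tau)\le p(x)-2\le\frac C{L(\tau)\kappa(\tau)^2}=C\tau^2\log\tau .
\]
So $1/p$ is continuous, $p$ has the stated growth, and $p\ge p_0$ if $T$
is large.

We have $u(x)=x\cdot e(\tau)+o(|x|)$ as $x\to0$. Since $\phi\to\infty$
and $\phi'\to0$, the blow-ups of $u$ at the origin are exactly the
functions $x_1\cos a+x_2\sin a$ with $a\in\R$. Thus $u$ is not
differentiable there. No $C^1$ function touches $u$ at the origin from
either side, so $u$ is a viscosity solution in all of $B_1$.

Finally, the integral of $\sigma^{-N}$ over $\partial B_r$ is at most
$C/(\kappa r)$. Therefore
\[
\int_{B_1}|D^2u|^N\,dx\le C\int_T^\infty\kappa(\tau)^{N-1}\,d\tau<\infty .
\qedhere
\]
\end{proof}

\subsection{Dense singularities}
The inequalities in \eqref{signs} are strict. This allows us to insert the
singularity into other solutions.

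\begin{lem}\label{insert}
Let $v$ be smooth near $x_0$, with $\Delta v<0<\Delta_\infty v$. For every
small $R>0$ there is a Lipschitz function $w$, supported in $B_R(x_0)$ and
smooth outside $x_0$, with the following properties. We have $|w|\le CR$,
where $C$ does not depend on $R$. The function $\tilde v=v+w$ satisfies
$\Delta\tilde v<0<\Delta_\infty\tilde v$ in $B_R(x_0)\setminus\{x_0\}$,
and it has two different linear blow-ups at $x_0$.
\end{lem}

\begin{proof}
We may assume that $x_0=0$ and $Dv(0)=e_1$. Rotate $u_T$ so that
$e(T)=e_1$. Put $w=\chi\,(u_T-x_1)$, where $\chi\in C_c^\infty(B_R)$,
$0\le\chi\le1$ and $\chi=1$ in $B_{R/2}$. In this proof, constants may
depend on $v$ but not on $R$, and $o(1)$ refers to $T\to\infty$ with $R$
fixed.

By \eqref{size}, $Du_T=e_1+o(1)$ in the set $r\ge\exp(-\sqrt T)$. Hence
the terms containing derivatives of $\chi$ are $o(1)$, and
$\Delta\tilde v<0$ for large $T$. Moreover, $|D\tilde v-Du_T|\le Cr$.
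Using \eqref{size} and \eqref{signs}, we get
\[
\Delta_\infty\tilde v\ge D^2v[D\tilde v]
+\chi\,\frac{L\kappa^2}{4r}-CR-o(1).
\]
If $r\ge\exp(-\sqrt T)$, then $D\tilde v=e_1+O(R)+o(1)$. The right-hand
side is then positive, provided that $R$ is small and $T$ is large. If
$r<\exp(-\sqrt T)$, then $\chi=1$ and $\tau\le2(\log r)^2$, so
$\kappa^2/r\to\infty$ uniformly, while the first term stays bounded. The
blow-ups of $\tilde v$ at the origin are those of $u_T$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Let $U_1,U_2,\dots$ be a countable basis of balls in $B_1$, and start from
$v_0=u_T$ and $x_0=0$. At step $j$, choose
$x_j\in U_j\setminus\{x_0,\dots,x_{j-1}\}$ and apply Lemma \ref{insert} to
$v_{j-1}$ at $x_j$. Take the radius so small that
$\overline B_R(x_j)\subset B_1$ avoids the earlier points and
\[
|v_j(x)-v_{j-1}(x)|\le2^{-j}\min_{i<j}|x-x_i|^2 .
\]
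Each $v_j$ belongs to $\cS(B_1)$, because no test function touches it at a
singular point. The uniform limit $v$ thus belongs to $\cS(B_1)$, and it
is a viscosity solution by Proposition \ref{converse}. Since
$|v-v_i|\le|x-x_i|^2$, it is not differentiable at any point of the dense
set $\{x_i\}$.
\end{proof}

\subsection{A planar example}\label{planarexample}
To complete the proof of Theorem \ref{plane}, let $N=2$ and use
\eqref{uT} with
\[
e\equiv e_1,\qquad\kappa(t)=t^{-3},\qquad Z(t)=t^{-9/2},\qquad
Y=(x_2,\kappa(\tau)r).
\]
We again work on $|x|=1$. Then $Du=e_1+O(\kappa)$, and \eqref{hess} and
\eqref{flow} hold as before. Since $\kappa^2=o(|Z'|)$, we get
$0<\Delta_\infty u\le3Z$.

Now $F''\ge2\kappa/(T\sigma)$ and $\Delta\sigma\ge-C\kappa$. By
\eqref{hess}, $|D\sigma|\ge1/2$ where $|x_2|\ge\kappa$, and
$\Delta\sigma\ge c/\sigma$ elsewhere. In both cases
$\Delta(F(\sigma))\ge c\kappa/T=cT^{-4}$. Hence $\Delta u\le-cT^{-4}$.
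Defining $p$ as before, we obtain $p-2\ge c\tau^{1/2}$, so $1/p$ is
continuous.

On the coordinate axes,
\[
u(0,x_2)=-(1+o(1))\,|x_2|\tau^{-3},\qquad
u(x_1,0)=x_1+(1+o(1))\,|x_1|\tau^{-9/2}.
\]
So no $C^2$ function touches $u$ at the origin, and $u$ is a viscosity
solution. It is not $C^{1,\alpha}$ for any $\alpha>0$.

\appendix
\section{Lipschitz estimate}

The following lemma bounds the slope at a point by the slopes of chords of
a fixed length.

\begin{lem}\label{chord}
Let $\delta=1/(10N)$ and $0<\eta\le1/10$. Suppose that $u\in\cS(B_3)$ is
$L$-Lipschitz and that $|u(x)-u(y)|\le(1-2\eta)L\delta$ whenever
$|x-y|=\delta$. Then $\Lambda_u(0)\le(1-\eta)L$.
\end{lem}

\begin{proof}
We may assume that $L=1$. Let $d=|x-y|$, $m=(x+y)/2$ and
\[
b=1-\eta+\eta|m|^2,\qquad\Phi=bd-\eta d^2/\delta .
\]
It suffices to show that $u(x)-u(y)\le\Phi$ when $|m|\le2$ and
$d\le\delta$. This holds if $d=0$, $d=\delta$ or $|m|=2$. So if it fails,
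then $u(x)-u(y)-\Phi$ has an interior maximum with $d>0$. There, with
$\nu=(x-y)/d$,
\begin{gather*}
\Phi_x=(b-2\eta d/\delta)\nu+\eta d\,m,\\
\Phi_{xx}=\frac bd(I-\nu\otimes\nu)+\eta(\nu\otimes m+m\otimes\nu)
+\Big(\frac{\eta d}2-\frac{2\eta}\delta\Big)I .
\end{gather*}
Since $|\Phi_x|\ge1/2$, we have
$\Phi_{xx}[\Phi_x]\le6\eta^2\delta+\eta(5-2/\delta)|\Phi_x|^2<0$. By
symmetry, $\Phi_{yy}[\Phi_y]<0$. The third expression in \eqref{three}
equals $-8\eta/\delta+2(N-1)\eta d<0$. This contradicts Lemma \ref{two}.
\end{proof}

\begin{thm}\label{lip}
If $u\in\cS(B_1)$, then $\Lip(u,B_{1/2})\le C(N)\osc_{B_1}u$.
\end{thm}

\begin{proof}
By Lemma \ref{approx} and scaling, we may assume that $u$ is Lipschitz in
$B_1$. Let $M=\sup_{B_1}(1-|x|)\Lambda_u(x)$. Given $x\in B_1$, put
$r=(1-|x|)/60$. In $B_{3r}(x)$ the function $u$ is $L$-Lipschitz with
$L=\frac{20}{19}M/(1-|x|)$.

If $\osc_{B_1}u>\frac45L\delta r$, then $M\le C\osc_{B_1}u$. Otherwise
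Lemma \ref{chord}, rescaled and with $\eta=1/10$, gives
$(1-|x|)\Lambda_u(x)\le\frac{18}{19}M$. If $M>0$, the latter cannot hold
for all $x$.
\end{proof}

\section{Stability with respect to the exponent}

The auxiliary equation below goes back to Jensen \cite{Je}. The power
$1/4$ also appears in Bungert's convergence rate for constant exponents
\cite{Bu}.

\begin{lem}\label{stab}
Let $u$ be a $1$-Lipschitz viscosity solution of \eqref{eq} in $B_2$.
Suppose that $|1/p-1/q|\le\omega$ in $B_2$, where $q\in[2,\infty]$ is
constant and $\omega>0$. Then there is a $q$-harmonic function $h$ in
$B_1$ with $|u-h|\le C(N)\omega^{1/4}$.
\end{lem}

\begin{proof}
We may assume that $u(0)=0$ and that $\omega$ is small. It suffices to
treat $2<q<\infty$. The endpoint cases then follow by letting $q$ tend to
$2$ or $\infty$, using Theorem \ref{lip} for compactness.

Let $\eta=C_1\omega^{1/4}\le1/100$. Let $h$ and $h_\eta$ be the weak
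solutions of $\Delta_qh=0$ and $-\Delta_qh_\eta=\eta^{q-1}$ in $B_1$ with
boundary values $u$. They are continuous in $\overline B_1$ and are
viscosity solutions \cite{JLM}.

\textbf{Step 1: $h_\eta\le h+C\eta$.}
For $k\ge0$, put $w_k=(h_\eta-h-k)^+$, $I(k)=\int w_k$ and
$a(k)=|\{w_k>0\}|$. Testing both equations with $w_k$ gives
$\int|Dw_k|^q\le(2\eta)^{q-1}I(k)$. By the inequalities of Sobolev and
H\"older,
\[
I\le Ca^{\frac1N+1-\frac1q}\big((2\eta)^{q-1}I\big)^{1/q}.
\]
Hence $I\le C\eta\,a^{1+1/N}$, with $C$ independent of $q$. Since $I'=-a$
and $I(0)\le C\eta$, integration shows that $I(k)=0$ for $k\ge C\eta$.

\textbf{Step 2: $u\le h_\eta+C\eta$.}
Put $\tilde u=u+\eta\exp u$. Maximize
\[
\tilde u(x)-h_\eta(y)-\frac{|x-y|^2}{2\eta}
\quad\text{over }\overline B_{3/2}\times\overline B_1 .
\]
At a maximum point $|x-y|\le4\eta$, because $\tilde u$ is $2$-Lipschitz.
If $y\in\partial B_1$, then $h_\eta(y)=u(y)$ and the maximum is at most
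$C\eta$, as desired.

Otherwise the Theorem of sums gives limiting jets $(\xi,X)$ of $\tilde u$
and $(\xi,Y)$ of $h_\eta$, with $X\le Y$ and $\|X\|,\|Y\|\le3/\eta$. The
equation for $h_\eta$ forces $\xi\ne0$. With $\nu=\xi/|\xi|$, the two
equations and the chain rule give
\[
L_q(\nu,Y)\le-\frac\eta q\Big(\frac\eta{|\xi|}\Big)^{q-2},\qquad
L_q(\nu,X)\ge c\eta|\xi|^2-\frac{C\omega}\eta .
\]
Considering $|\xi|\ge\eta/2$ and $|\xi|<\eta/2$ separately, we find that
$c\eta^3\le C\omega/\eta$. This is impossible if $C_1$ is large.

Thus $u\le h+C\eta$. The same argument applies to $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
By Theorem \ref{lip} we may assume that $u$ is $1$-Lipschitz in
$B_{1/4}(x_0)$. For small $\varrho>0$, set
$\lambda=(\log\frac1\varrho)^{-M/8}$ in the first case and
$\lambda=\varrho^{\theta/9}$ in the second. Let $r=\varrho/\lambda$. In
both cases $|1/p-1/q|\le C\lambda^8$ in $B_{2r}(x_0)$.

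Lemma \ref{stab}, rescaled to $B_r(x_0)$, and \eqref{known} give an affine
function $\ell_\varrho$ such that
\[
|u-\ell_\varrho|\le Cr\big(\lambda^2+\lambda^{1+\alpha_q}\big)
\le C\varrho\,\lambda^{\alpha_q}\quad\text{in }B_\varrho(x_0).
\]
Hence $|D\ell_\varrho-D\ell_{\varrho/2}|\le C\lambda^{\alpha_q}$. These
increments are summable over $\varrho=2^{-j}$, so $u$ is differentiable at
$x_0$. In the second case they decay like $\varrho^{\alpha_q\theta/9}$,
which gives the stated estimate.
\end{proof}

\end{document}
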